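\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cB{\mathcal B}
\def\cF{\mathcal F}\def\cU{\mathcal U}\def\cL{\mathcal L}\def\cE{\mathcal E}
\def\fA{\mathfrak A}\def\fB{\mathfrak B}\def\Z{\mathbb Z}
\def\sotimes{\mathbin{\tilde\otimes}}\def\red{\mathrm{red}}\def\tp{\mathrm{top}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Algebraic $K$-theory for groupoids acting on Hilbert spaces]{Compact operators and algebraic $K$-theory for groupoids which act properly on fields of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be an \'etale groupoid with the Haagerup property, with locally bounded torsion, and with a finite dimensional classifying space for proper actions. We show that the algebraic $K$-theory of the algebraic crossed product of $\cG$ with a stable separable $\cG$-$C^*$-algebra is the topological $K$-theory of the reduced crossed product. The unit space need not be totally disconnected, and $\cG$ need not come from a group action. We deduce a theorem for groupoids graded by a Haagerup group which contains the comparison theorem of Corti\~nas and Tartaglia.
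\end{abstract}
\maketitle

\section{Introduction}

Let $\cG$ be an \'etale groupoid. Groupoids, and the spaces on which they act, will be second countable, locally compact and Hausdorff. The \emph{algebraic crossed product} $\fA\rtimes\cG$ of a $\cG$-$C^*$-algebra $\fA$ is the convolution algebra of compactly supported continuous sections of the pullback of $\fA$ along the range map. Write $\cK$ for the compact operators on $\ell^2(\mathbb N)$, $\sotimes$ for the spatial tensor product, and $\otimes=\otimes_\Z$. By the theorem of Suslin and Wodzicki \cite[Theorem 10.9]{sw}, $K_*(\fB\sotimes\cK)=K^\tp_*(\fB)$ for every $C^*$-algebra $\fB$. Thus completion gives a \emph{comparison map}
\begin{equation}\label{comp}
K_*((\fA\sotimes\cK)\rtimes\cG)\to K_*^\tp(C^*_\red(\cG,\fA)).
\end{equation}

Corti\~nas and Tartaglia \cite{ct} considered a countable group $G$ with the Haagerup property. Their main theorem says that the assembly map
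\begin{equation}\label{assem}
H^G_*(\underline EG,K(R))\to K_*(R\rtimes G)
\end{equation}
is bijective for $R=I\otimes(\fA\sotimes\cK)$, where $I$ is a $K$-excisive $G$-ring and $\fA$ is a $G$-$C^*$-algebra. When $I=\Z$ and $\fA$ is separable, the theorem of Higson and Kasparov \cite{hk} makes this equivalent to the bijectivity of \eqref{comp} for $\cG=G$.

Tu \cite{tu} extended the Higson--Kasparov theorem to the groupoids with the \emph{Haagerup property}, that is, to those which act properly and isometrically on a continuous field of affine Hilbert spaces. Our subject is the algebraic counterpart of this extension. Call $\cG$ \emph{tame} if
\begin{itemize}
\item it has the Haagerup property;
\item it has a classifying space for proper actions $\underline E\cG$ whose orbit space has finite covering dimension;
\item it has \emph{locally bounded torsion}: for each compact $S\subset\cG$, the finite subgroups of isotropy groups which are generated by elements of $S$ have bounded order.
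\end{itemize}
The last condition is automatic for torsion-free groupoids and for actions of discrete groups. If $c:\cG\to G$ is a continuous homomorphism to a discrete group and $H\subset G$ is a subgroup, let $\cG_H$ be the groupoid of the action of $\cG$ on $\cG^{(0)}\times G/H$ defined by $c$. We prove the following (see Theorem \ref{thm:graded}).

\begin{thm}\label{thm:intro}
Let $c:\cG\to G$ be a continuous homomorphism from an \'etale groupoid to a countable group with the Haagerup property. Suppose that for each finite subgroup $F\subset G$ the groupoid $\cG_F$ is an increasing union of tame open subgroupoids. Then \eqref{comp} is an isomorphism for every separable $\cG$-$C^*$-algebra $\fA$.
\end{thm}

The case $c=\mathrm{id}_G$ is the comparison theorem of \cite{ct}. The new content lies at the opposite extreme, $G=1$. There we obtain a Farrell--Jones type formula, in which $K_*^\tp(\cG;\fA)$ is the equivariant $K$-homology of $\underline E\cG$ with $\cG$-compact supports (see Theorem \ref{thm:main} and Corollary \ref{cor:main}).

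\begin{cor}\label{cor:intro}
If $\cG$ is tame and $\fA$ is separable, then
\[
K_*^\tp(\cG;\fA)\cong K_*((\fA\sotimes\cK)\rtimes\cG)\cong K_*^\tp(C^*_\red(\cG,\fA)).
\]
\end{cor}

This applies, for instance, to the \'etale holonomy groupoid of a foliation with contractible holonomy covers, provided the groupoid is Hausdorff and amenable. We prove the corollary first, without using \cite{ct}. Theorem \ref{thm:intro} then follows by combining it with the theorem of \cite{ct}, which we quote as published.

One would like \eqref{comp} to be bijective for every groupoid with the Haagerup property. We have not been able to remove the other two conditions in the definition of tameness; both are used only in Lemma \ref{lem:family}. Nor do we treat an auxiliary ring $I\neq\Z$ over a groupoid.

Tu's theorem reduces the corollary to proper coefficients. The difficulty is that a proper $C^*$-algebra consists of sections which vanish at infinity, and its algebraic crossed product has no functional calculus with which to cut them off. In \cite{ct} this is dealt with through asymptotic morphisms into incomplete algebras. That method requires the functions which tend to zero in norm to contribute nothing to $K$-theory, a step we have not been able to reproduce. We show instead, by controlled algebra, that the crossed product of the sections vanishing at infinity, modulo that of the compactly supported ones, has no homotopy $K$-theory.

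Here is the plan. Section \ref{sec:rings} introduces rings controlled over a metric space of bounded geometry. Sections \ref{sec:squeeze}--\ref{sec:transfer} show that such a ring is $KH$-acyclic as soon as its block diagonal subrings are (Theorem \ref{thm:vanish}). Related statements in bounded $K$-theory were proved in \cite{rty} under finite decomposition complexity, and in \cite{zeg} for graphs of large girth. The orbits of $\cG$ satisfy no such hypothesis, so we give a full proof. It has three parts. Section \ref{sec:squeeze} contains a squeezing result in the tradition of \cite{bar}, with a constant independent of the dimension. Section \ref{sec:trails} constructs the control functions that it requires, on a space of paths. There, the idea of bounding visits to a boundary by an entropy count comes from the theory of mean dimension \cite{lw}, and that of playing averaged distance functions against the merely exponential number of paths is found in \cite{oai}. Section \ref{sec:transfer} lifts $K$-theory classes to the space of paths by a transfer like that of \cite{blr}. In Section \ref{sec:stable} we check that the source of \eqref{comp} is functorial for equivariant $KK$-theory. Section \ref{sec:proper} treats proper coefficients, and Section \ref{sec:main} contains the proofs of the results above.

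\section{Controlled rings}\label{sec:rings}

\subsection{Definitions}
Let $Y$ be a metric space, in which infinite distances are allowed. We assume \emph{bounded geometry}: for each $r$, the balls of radius $r$ have bounded cardinality. Then $Y$ has a finite partition into \emph{$r$-separated} sets, that is, sets whose distinct points are at distance $>r$. Put $\Delta_r=\{(y',y):d(y',y)\le r\}$. Let $\cB$ be the ring of bounded functions $Y\to\Z$, and write $\chi_A$ for the characteristic function of $A$.

Let $R$ be a ring, not necessarily unital, with a unitary $\cB$-bimodule structure which makes $R^+=R\oplus\cB$ an associative ring. An element $T\in R$ has \emph{propagation} $\le r$ if $\chi_BT\chi_A=0$ whenever $B\times A$ misses $\Delta_r$. We call $R$ a \emph{$Y$-ring} if each of its elements has finite propagation.

If $A$ and $B$ are $2r$-separated, then $\Delta_r\cap(B\times A)$ is the graph of a partial bijection. Hence every bounded function $\Delta_r\to\Z$ is the restriction of an element of $\cB\otimes\cB$. The elements which restrict to zero are spanned by the $\chi_B\otimes\chi_A$ with $B\times A$ missing $\Delta_r$. Consequently the ring of bounded functions $Y\times Y\to\Z$ acts on the additive group of any $Y$-ring. For $F\subset Y\times Y$ write $T|_F$ for the result of applying $\chi_F$ to $T$, and say that $T$ is \emph{supported} in $F$ if $T=T|_F$. If $T$ and $T'$ are supported in $F$ and $F'$, then $TT'$ is supported in $F\circ F'$; one checks this by cutting both into pieces supported in graphs of partial bijections.

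\subsection{Cones}
Let $\Gamma$ be Karoubi's cone of $\Z$. It consists of the $\mathbb N\times\mathbb N$ integer matrices with bounded entries and with a bounded number of nonzero entries in each row and column. Let $M_\infty\subset\Gamma$ be the ideal of finite matrices and put $\Sigma=\Gamma/M_\infty$. The shift $S\in\Gamma$ satisfies $S^*S=1$ and $SS^*=1-e$, where $e$ is a rank one idempotent.

An equivalence relation $E$ on $Y$ is \emph{bounded} if it is contained in some $\Delta_r$; its classes are called \emph{blocks}. The elements of a $Y$-ring $R$ supported in $E$ form a subring $R_E$, which is an additive direct summand. Put
\[
R\langle E\rangle=R\otimes M_\infty+R_E\otimes\Gamma\subset R\otimes\Gamma .
\]
This is a $Y$-ring, unital if $R$ is, and there is an exact sequence
\begin{equation}\label{seq:cone}
0\to R\otimes M_\infty\to R\langle E\rangle\to R_E\otimes\Sigma\to0 .
\end{equation}
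The construction commutes with tensoring by a ring and preserves split exact sequences of $Y$-rings. We map $R$ to $R\langle E\rangle$ by $T\mapsto T\otimes e$. A $K$-theory class of $R$ \emph{dies} if it goes to zero in $R\langle E_1\rangle\cdots\langle E_q\rangle$ for some bounded $E_1,\dots,E_q$.

\section{Squeezing}\label{sec:squeeze}

Let $R$ be a unital $Y$-ring. For $\Omega\subset Y\times\{1,\dots,n\}$ put $R(\Omega)=\chi_\Omega M_n(R)\chi_\Omega$. Elements of this ring have supports in $\Omega\times\Omega$, and its units have classes in $K_1(R)$. In this section $s=1/200$.

\begin{prop}\label{prop:squeeze}
Let $U\in R(\Omega)$ be invertible. Suppose given $r\geq0$ and functions $\phi_v:\Omega\to[0,1]$ $(v\in Y)$ such that
\begin{enumerate}
\item[a)] $\phi_v(y,i)=0$ if $d(v,y)>r$;
\item[b)] for each $\omega\in\Omega$ there is $v$ with $\phi_v(\omega)=1$;
\item[c)] $U$ and $U^{-1}$ are supported in $\{(\omega',\omega):\sum_v|\phi_v(\omega')-\phi_v(\omega)|\le s\}$.
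\end{enumerate}
Then $[U]\in K_1(R)$ dies.
\end{prop}

\begin{proof}
Given a pseudometric $c$ and a bounded real function $\eta$ on $\Omega$, let $\cF^t(c,\eta)$ be the group of elements supported in
\[
\{(\omega',\omega):c(\omega',\omega)\le t+\eta(\omega)-\eta(\omega')\}.
\]
We have $\cF^t\cF^{t'}\subset\cF^{t+t'}$, and characteristic functions lie in $\cF^0$. Partition $Y$ into $2r$-separated sets $Y_1,\dots,Y_q$, and put
\[
c_i(\omega',\omega)=\sum_{v\in Y_i\cup\dots\cup Y_q}|\phi_v(\omega')-\phi_v(\omega)|.
\]
Say that we are at stage $i$ if a) holds, if b) holds with $v\in Y_i\cup\dots\cup Y_q$, and if $U^{\pm1}\in\cF^s(c_i,\eta)$ for some $\eta$. We start at stage $1$, and at stage $q+1$ the set $\Omega$ is empty. So it suffices to pass from stage $i$ to stage $i+1$, replacing $R$ by some $R\langle E\rangle$ and $[U]$ by its image.

Let the blocks of $E$ be the balls of radius $r$ about the points of $Y_i$, together with the remaining singletons. Put $c=c_{i+1}$, $\rho=c_i-c$ and $\phi=\max_{v\in Y_i}\phi_v$. Then $|\phi(\omega')-\phi(\omega)|\le\rho(\omega',\omega)$. If $\omega'$ and $\omega$ lie over different blocks, then $\rho(\omega',\omega)\geq\phi(\omega)$.

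\emph{Step 1: a swindle.} We work in $(R\otimes\Gamma)(\Omega\times\{1,2\})$, pulling back all functions from $\Omega$. Put $\alpha=U\otimes1$ and $\beta=\alpha^{-1}$. Let $W_0,\dots,W_5$ be the matrices
\[
\mat\alpha00\beta,\ \mat\alpha10\beta,\ \mat01{-1}\beta,\ \mat01{-1}1,\ \mat1101,\ \mat1001 .
\]
One passes from each to the next by multiplying on the right by the elementary matrices $e_{12}(\beta)$, $e_{21}(-\alpha)$, $e_{12}(\beta-1)$, $e_{21}(1)$, $e_{12}(-1)$. Put
\[
W_j'=\mathrm{diag}(S,1)\,W_j\,\mathrm{diag}(S^*,1)+\mathrm{diag}(U\otimes e,0),
\]
and let $V_0,\dots,V_{10}$ be the sequence $W'_5,\dots,W'_0=W_0,\dots,W_5$. Then $V_0$ represents the image of $[U]$, and $V_{10}=1$. Call an element \emph{linear} if it is a combination of $U,U^{-1},1$ with coefficients in $\Gamma$. By inspection, the diagonal entries of $V_j^{\pm1}$ are linear and its other entries lie in $1\otimes\Gamma$. Also $V_j=V_{j-1}(1+N_j)$, where $N_j$ has only one nonzero entry, which is linear and off the diagonal.

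Let $\chi_j$ be the characteristic function of $\{\phi\geq j/11\}$, and set
\[
V=V_0\,\bigl(1+(N_1\chi_1)|_E\bigr)\cdots\bigl(1+(N_{10}\chi_{10})|_E\bigr).
\]
The last ten factors are elementary matrices over $R\langle E\rangle$. So $[V]$ is the image of $[U]$ in $K_1(R\langle E\rangle)$.

\emph{Step 2: a new function $\eta'$.} Choose a $22$-Lipschitz function $\sigma:[0,1]\to[-1,1]$ such that $\sigma(j/11)=1$ if the entry of $N_j$ is in position $(1,2)$, and $\sigma(j/11)=-1$ if it is in position $(2,1)$. Put
\[
\eta'(\omega,1)=\eta(\omega),\qquad \eta'(\omega,2)=\eta(\omega)+s\,\sigma(\phi(\omega)),\qquad \cF^t=\cF^t(c,\eta').
\]
A linear element is supported in the set of pairs with
\begin{equation}\label{linear}
c(\omega',\omega)\le s+\eta(\omega)-\eta(\omega')-\rho(\omega',\omega).
\end{equation}
Since $22s\le1$, the function $s\sigma$ varies by at most $\rho(\omega',\omega)$ between $\phi(\omega)$ and $\phi(\omega')$. Hence a linear diagonal entry lies in $\cF^s$. So does an off-diagonal entry in $1\otimes\Gamma$, because $|\sigma|\le1$. The commutator $[N_j,\chi_j]$ is supported on pairs satisfying \eqref{linear} for which $j/11$ lies between $\phi(\omega)$ and $\phi(\omega')$. On such pairs the difference of the values of $\eta'$ at source and target is at least $\eta(\omega)-\eta(\omega')+s-\rho(\omega',\omega)$. Therefore
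\begin{equation}\label{filt}
V_j^{\pm1}\in\cF^s,\qquad [N_j,\chi_j]\in\cF^0 .
\end{equation}

\emph{Step 3: estimates for $V^{\pm1}$.} Consider a product of characteristic functions and of at most eleven elements of $\cF^s(c_i,\eta)$. Suppose that the product of some consecutive factors is supported in $\{\rho\geq1/11\}$. Then the whole product lies in
\[
\cF^{11s-1/11}(c,\eta)\subset\cF^{13s-1/11}\subset\cF^{-s}.
\]
This applies to products containing $N_j\chi_j-(N_j\chi_j)|_E$, and to products containing both $\chi_j$ and $1-\chi_{j'}$ with $j'<j$. Write $\equiv$ for congruence modulo $\cF^{-s}$. Expand $V^{\pm1}$, and group the terms according to the largest $j$ for which $N_j$ occurs. We get
\begin{align*}
V&\equiv V_0+\sum_jV_{j-1}N_j\chi_j=V_0+\sum_j(V_j-V_{j-1})\chi_j,\\
V^{-1}&\equiv V_0^{-1}-\sum_jN_j\chi_jV_{j-1}^{-1}\\
&=V_0^{-1}+\sum_j\chi_j(V_j^{-1}-V_{j-1}^{-1})-\sum_j[N_j,\chi_j]V_{j-1}^{-1}.
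\end{align*}
By \eqref{filt}, $V^{\pm1}\in\cF^s$. Let $\chi$ be the characteristic function of $\{\phi=1\}$. The first formula gives $V\chi\equiv\chi$. It also gives $\chi V\equiv\chi$, because $\chi(V_j-V_{j-1})(1-\chi_j)\equiv0$.

\emph{Step 4: elimination.} With respect to the idempotents $1-\chi$ and $\chi$, we have
\[
V=\mat ab{b'}{1+n},\qquad a\in\cF^s,\quad b,b',n\in\cF^{-s}.
\]
The element $n$ lowers $\eta'$ by at least $s$. So it is strictly triangular for the finite partition by the values of $\lfloor\eta'/s\rfloor$. Hence $1+n$ is trivial in $K_1$ and its inverse lies in $\cF^0$. Thus $U'=a-b(1+n)^{-1}b'$ lies in $\cF^s$ and $[U']=[V]$. The inverse of $U'$ is $(1-\chi)V^{-1}(1-\chi)\in\cF^s$. With $\Omega'=\{\phi<1\}\times\{1,2\}$, we have reached stage $i+1$.
\end{proof}

\section{Trails}\label{sec:trails}

In this section $Y$ is the vertex set of a graph with degrees at most $D\geq2$, and $d$ is the path metric.

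\subsection{The space of trails}
Fix an integer $k\geq3$. A \emph{trail} from $y$ is a function $\gamma:[0,k)\to Y$ for which there are vertices $y=x_0,x_1,\dots$ and times $0=\tau_0<1\le\tau_1\le\tau_2\le\cdots$ such that
\[
d(x_i,x_{i+1})\le1,\qquad \tau_{i+2}\geq\tau_i+1,\qquad \gamma(t)=x_i\ \text{ for }\ \tau_i\le t<\tau_{i+1}.
\]
Every trail satisfies
\begin{equation}\label{lip}
d(\gamma(t),\gamma(t'))\le2\lceil|t-t'|\rceil .
\end{equation}
Let $X_y$ be the set of trails from $y$. The distance between two trails is the measure of the set where they differ. For $\theta\geq0$, let $y^\theta\gamma$ be the function which equals $y$ for $t<\theta$ and $\gamma(t-\theta)$ for $\theta\le t<k$. We say that a trail $\gamma'$ is a \emph{delay} of $\gamma$ if for some $\theta\in[0,2]$ we have $\gamma'(t)=\gamma(t-\theta)$ for all $t\in[\theta,k)$.

\begin{lem}\label{lem:poly}
The space $X_y$ is compact, contractible and triangulable.
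\end{lem}
\begin{proof}
The maps $\gamma\mapsto y^\theta\gamma$, $0\le\theta\le k$, contract it. Only the $x_i$ and $\tau_i$ with $i\le2k$ matter, and we may assume $\tau_i\le k+i$. So $X_y$ is a continuous image of finitely many compact polytopes. The moments $\int_{\{\gamma=v\}}t^j\,dt$, for $d(v,y)\le2k$ and $0\le j\le4k$, separate trails. Indeed, a nonzero step function with at most $4k$ changes of sign is not orthogonal to all polynomials of degree $\le4k$. The moments are semialgebraic functions of the $\tau_i$, so they identify $X_y$ with a compact semialgebraic set.
\end{proof}

\subsection{Thresholds}
Let $\ell$ be a positive integer and put $\lambda=\log(2D)$. Let $\gamma$ be a step function with values in one component of $Y$. For $v$ in that component, define
\[
F_t(v)=\frac1\ell\int_t^{t+\ell}\!\!d(v,\gamma(t'))\,dt',\quad
\nu_t(v)=\frac{e^{-\lambda F_t(v)}}{\sum_we^{-\lambda F_t(w)}},\quad
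\mu_t=\frac1\ell\int_t^{t+\ell}\!\!\nu_{t'}\,dt'.
\]
Thus $\mu_t=\mu_t^\gamma$ is a probability measure on $Y$ which depends only on the restriction of $\gamma$ to $[t,t+2\ell)$. If $\gamma$ is defined on $[0,3\ell)$, put $M(v)=\max_{0\le t\le\ell}\mu_t(v)$. Then
\begin{equation}\label{mass}
M\le\mu_0+\mu_\ell\le2M .
\end{equation}

\begin{lem}\label{lem:thresh}
Given $\delta>0$, there are $\ell\geq1/\delta$, $\epsilon>0$, $r\geq0$ and numbers $\xi_v\in(0,\infty]$ $(v\in Y)$ such that every step function $\gamma:[0,3\ell)\to Y$ satisfying \eqref{lip} has the following properties.
\begin{enumerate}
\item[i)] $M(v)<\xi_v$ if $d(v,\gamma(0))>r$.
\item[ii)] $\mu_0(v)\geq(1+\epsilon)\xi_v$ for some $v$.
\item[iii)] At most $\delta\ell$ vertices satisfy $\xi_v<M(v)<(1+\epsilon)\xi_v$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants $C,C_i$ depend only on $D$. A \emph{walk} is a function $[0,3\ell)\to Y$ which is constant on each $[i,i+1)$, $i\in\Z$, and whose consecutive values are at distance $\le4$.

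\emph{Tails.} If $\gamma$ is a walk or is as in the statement, and $y=\gamma(0)$, then $|F_t(v)-d(v,y)|\le12\ell$. Hence
\[
\nu_t(v)\le e^{24\lambda\ell}(2D)^{-d(v,y)} .
\]
So $\mu_0$ gives mass at least $3/4$ to the ball of radius $C_1\ell$ about $y$. Put $b=e^{-4\lambda}/2$. Choose $\zeta=e^{-C_2\ell}$ so that $\zeta$ times the cardinality of any such ball is at most $b/4$. Then
\begin{equation}\label{lower}
\sum_v\max(b\mu_0(v)-\zeta,0)\geq b/2 .
\end{equation}
Choose $r=C_3\ell$ so that $2M(v)<\zeta$ whenever $d(v,y)>r$. We shall take $\xi_v\geq\zeta$, which gives i).

\emph{Choice of the $\xi_v$.} Let $A>0$ and $0<\epsilon\le1/10$. Let the $\xi_v-\zeta$ be independent exponential random variables with rate $A\ell$. To each walk $\gamma'$, with associated functions $\mu'_t$ and $M'$, attach two bad events:
\begin{enumerate}
\item[(B1)] $\xi_v>b\mu'_0(v)$ for all $v$;
\item[(B2)] $|\xi_v-M'(v)|<3\epsilon M'(v)$ for at least $\delta\ell/2$ vertices $v$.
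\end{enumerate}
By \eqref{lower}, (B1) has probability at most $e^{-Ab\ell/2}$. By \eqref{mass}, the probabilities of the individual inequalities in (B2) add up to at most $12A\epsilon\ell$. Since they are independent, (B2) has probability at most $(24eA\epsilon/\delta)^{\delta\ell/2}$ when $24eA\epsilon<\delta$.

Both events depend only on the $\xi_v$ with $d(v,\gamma'(0))\le r$. At most $e^{C\ell}$ walks start at a given vertex. So each bad event shares variables with at most $e^{C_4\ell}$ bad events, itself included. Choose $A$ and then $\epsilon$, independently of $\ell$, so that all bad events have probability at most $e^{-(C_4+1)\ell}$. The local lemma \cite{el} says that finitely many events of probability $\le p$, each independent of the family of all but at most $m$ of the others, can be avoided simultaneously if $ep(m+1)\le1$. Thus any finite set of bad events can be avoided. They are open in the compact space $[\zeta,\infty]^Y$, so some $(\xi_v)$ avoids them all.

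\emph{Rounding.} Let $\gamma$ be as in the statement. Pick independent uniform times $\theta_i\in[i,i+1)$, and let $\gamma'$ be the walk equal to $\gamma(\theta_i)$ on $[i,i+1)$. Put $\Delta=F'_t-F_t$. By \eqref{lip}, $|\Delta|\le2$. The unit intervals $[i,i+1)$ contained in $[t,t+\ell]$ contribute to $\ell\Delta(v)$ independent terms of mean zero and of size at most $2$. The two remaining pieces contribute at most $4$. Hence $\mathbb E|\Delta(v)|\le6\ell^{-1/2}$ for all $v$. Now
\[
\frac{\nu'_t(v)}{\nu_t(v)}=\frac{e^{-\lambda\Delta(v)}}{\sum_w\nu_t(w)e^{-\lambda\Delta(w)}} .
\]
This gives $\nu_t'\le e^{4\lambda}\nu_t$, so that $b\mu_0'\le\mu_0/2$. As (B1) fails for $\gamma'$, we obtain ii). It also gives $\mathbb E|\nu'_t(v)-\nu_t(v)|\le C\ell^{-1/2}\nu_t(v)$. Therefore, by \eqref{mass},
\[
\mathbb E|M'(v)-M(v)|\le\frac1\ell\int_0^{2\ell}\mathbb E|\nu'_t(v)-\nu_t(v)|\,dt\le2C\ell^{-1/2}M(v).
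\]
Take $\ell\geq1/\delta$ so large that $2C\ell^{-1/2}\le\epsilon/2$. Then for each $v$ the inequality $|M'(v)-M(v)|\le\epsilon M(v)$ has probability at least $1/2$. So for some $\gamma'$ it holds for at least half of the vertices counted in iii). For these vertices, $|\xi_v-M'(v)|\le2\epsilon M(v)<3\epsilon M'(v)$. As (B2) fails for $\gamma'$, we obtain iii).
\end{proof}

\subsection{Control functions}

\begin{prop}\label{prop:marks}
Given $\delta>0$, there are $k$, $r'$ and functions $\phi_v:\coprod_yX_y\to[0,1]$ $(v\in Y)$ such that
\begin{enumerate}
\item[a)] $\phi_v$ vanishes on $X_y$ if $d(v,y)>r'$;
\item[b)] for each trail $\gamma$ there is $v$ with $\phi_v(\gamma)=1$;
\item[c)] $\sum_v|\phi_v(\gamma')-\phi_v(\gamma)|\le40\delta$ if $\gamma'$ is a delay of $\gamma$;
\item[d)] the maps $(\phi_v)_v:X_y\to\ell^1(Y)$ are Lipschitz, uniformly in $y$.
\end{enumerate}
\end{prop}

\begin{proof}
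Take $\ell,\epsilon,r,\xi_v$ from Lemma \ref{lem:thresh}. Choose a colouring $\kappa:Y\to\{1,\dots,q\}$, $q\geq2$, with $2r$-separated fibres, and put $k=10q\ell$. Let $p_v(\gamma,t)$ be the point of $[0,1]$ nearest to $(\mu^\gamma_t(v)/\xi_v-1)/\epsilon$. For $t\in[k/5,4k/5]$ put
\[
a_v(\gamma,t)=\min\Bigl(p_v(\gamma,t),\ 1-\max\{p_w(\gamma,t'):\kappa(w)<\kappa(v),\ |t'-t|\le\ell\}\Bigr),
\]
where an empty maximum is $0$. Let $\psi$ be the function on $[k/5,4k/5]$ which is $0$ at the endpoints, $1$ on $[2k/5,3k/5]$, and affine in between. Define
\[
\phi_v(\gamma)=\max_t\,\min\bigl(2a_v(\gamma,t),\psi(t)\bigr).
\]
Part i) of the lemma gives a), with $r'=r+2k$. The function $F_t(v)$ is $4k$-Lipschitz on $X_y$. Hence $\log\mu_t(v)$, $p_v$ and $\phi_v$ are uniformly Lipschitz, and d) follows from a).

By ii) there is $v$ with $p_v(\gamma,k/2)=1$. Whenever $p_v(\gamma,t)\geq1/2>a_v(\gamma,t)$, there is $w$ of smaller colour with $p_w(\gamma,t')>1/2$ for some $t'$ within $\ell$ of $t$. After fewer than $q$ such replacements we find $v$ and $t$ with $a_v(\gamma,t)\geq1/2$ and $|t-k/2|\le k/10$. This proves b).

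Let $J\subset[k/5,4k/5]$ be a closed interval of length $\ell$, and put $P_v=\max_{t\in J}p_v(\gamma,t)$. Let $\kappa_0$ be the least colour of a vertex with $P_v=1$. Suppose that $a_v(\gamma,t)>0$ for some $t\in J$. Then $P_v>0$ and $\kappa(v)\le\kappa_0$. By i), at most one such $v$ has colour $\kappa_0$. The others satisfy $0<P_v<1$, so by iii) there are at most $\delta\ell$ of them. As $6q$ intervals $J$ cover $[k/5,4k/5]$, at most $6q(\delta\ell+1)\le2\delta k$ of the numbers $\phi_v(\gamma)$ are nonzero. A delay translates the functions $a_v(\gamma,-)$ by at most $2$, and $\psi$ is $5/k$-Lipschitz. So a delay changes each $\phi_v$ by at most $10/k$, and the sum in c) is at most $4\delta k\cdot10/k$.
\end{proof}

\section{A transfer}\label{sec:transfer}

Let $Y$ again be any metric space of bounded geometry.

\begin{prop}\label{prop:dies}
If $R$ is a unital $Y$-ring, then every class in $K_1(R)$ dies.
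\end{prop}

\begin{proof}
After passing to a matrix ring, the class is that of a unit $u$. Let $u^{\pm1}$ have propagation $\le r$, and join two distinct points of $Y$ by an edge if their distance is at most $r$. We use the path metric $d$ of this graph; a set of pairs which is bounded for it is bounded for the original metric. Apply Proposition \ref{prop:marks}, with $\delta$ to be chosen at the end.

For $d(y',y)\le1$ and $d(y'',y)\le2$ we have maps
\[
f_{y'y}:X_y\to X_{y'},\ \ \gamma\mapsto(y')^1\gamma,\qquad
g_{y''y}:X_y\to X_{y''},\ \ \gamma\mapsto(y'')^2\gamma .
\]
The trails $(y'')^{1+\theta}(y')^{1-\theta}\gamma$, $\theta\in[0,1]$, give a homotopy $f_{y''y'}f_{y'y}\simeq g_{y''y}$. The trails $y^\theta\gamma$, $\theta\in[0,2]$, give a homotopy $\mathrm{id}\simeq g_{yy}$. All these trails are delays of $\gamma$.

Choose a finite colouring of $Y$ which is injective on balls of radius $2k+4$. The \emph{type} of $y$ is the isomorphism class of the pointed coloured ball of that radius about $y$. There are finitely many types; let $\chi_a$ be the characteristic function of the set of points of type $a$. When trails are read as colour-valued functions, the spaces, maps and homotopies above depend only on the types of the points involved.

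Triangulate the finitely many spaces $X_a$ (Lemma \ref{lem:poly}), and let $(C_a,\partial_a)$ be their chain complexes. Cellular approximation gives chain maps $f_{ba}$, $g_{ca}$ and chain homotopies $f_{cb}f_{ba}\simeq g_{ca}$, $g_{aa}\simeq1$. By taking fine triangulations we make the approximations as close as we like to the original maps and homotopies. Let $\Omega$ be the set of pairs $(y,\sigma)$ with $\sigma$ a simplex of $X_y$, and evaluate $\phi_v$ on $\Omega$ at barycentres. By c) and d) of Proposition \ref{prop:marks}, we can arrange that
\begin{equation}\label{control}
\sum_v|\phi_v(\omega')-\phi_v(\omega)|\le41\delta
\end{equation}
whenever $\omega'$ occurs in the image of $\omega$ under the differential or under one of these chain maps or homotopies.

Let $C=\bigoplus_a\chi_aR\otimes C_a$. It is a finite complex of finitely generated projective modules, and the endomorphism ring of the underlying module is $R(\Omega)$. Put
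\[
\hat u=\sum_{a,b}\chi_bu\chi_a\otimes f_{ba},\qquad \check u=\sum_{a,b}\chi_bu^{-1}\chi_a\otimes f_{ba}.
\]
Here and below, a term whose types are not realized by a path in the graph has zero coefficient and is omitted. These are chain maps, and the homotopies above give
\[
\check u\hat u\simeq\sum_{a,b,c}\chi_cu^{-1}\chi_bu\chi_a\otimes g_{ca}=\sum_a\chi_a\otimes g_{aa}\simeq1 .
\]
Likewise $\hat u\check u\simeq1$. The differential, the maps $\hat u,\check u$ and the two homotopies are supported in the set of pairs satisfying \eqref{control}.

The augmentation $C\to R$ is a chain equivalence which intertwines $\hat u$ with $u$. So the torsion of the self-equivalence $\hat u$ is $[u]$. The mapping cone of $\hat u$, with differential $\partial$, has a contraction $h$ whose entries are universal polynomials in the data just listed. Replacing $h$ by $h\partial h$, we may assume that $h^2=0$. Then $\partial+h$ is an isomorphism from the odd part of the cone to the even part, with inverse $\partial+h$. Both parts are copies of $C$, so we obtain a unit $U\in R(\Omega)$. By the definition of torsion, $[U]=\pm[u]$ up to signs on summands, that is, modulo the image of $K_1(\cB)$. That image dies, because $K_1(\cB\otimes\Gamma)=0$. Finally, $U^{\pm1}$ are supported on pairs for which the sum in \eqref{control} is at most a universal multiple of $\delta$. For small $\delta$, Proposition \ref{prop:squeeze} shows that $[U]$ dies.
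\end{proof}

We use the following properties of Weibel's homotopy $K$-theory \cite{wei}, \cite[\S5]{cor}. It sends all short exact sequences of rings to long exact sequences, commutes with filtered colimits, is $M_\infty$-stable, and satisfies $KH_n(R\otimes\Sigma)=KH_{n-1}(R)$. Moreover $KH_n(R)$ is naturally a colimit of groups $K_0(R\otimes L_j)$, where the rings $L_j$ do not depend on $R$. A ring is \emph{acyclic} if all its $KH$-groups vanish.

\begin{thm}\label{thm:vanish}
Let $R$ be a $Y$-ring such that $R_E$ is acyclic for every bounded equivalence relation $E$. Then $R$ is acyclic.
\end{thm}

\begin{proof}
By \eqref{seq:cone}, $R\to R\langle E\rangle$ is a $KH$-isomorphism. The ring $R\langle E\rangle_{E'}$ is an extension of $R_{E\cap E'}\otimes\Sigma$ by $R_{E'}\otimes M_\infty$, so $R\langle E\rangle$ again satisfies the hypothesis. Hence it suffices to show that every class in $KH_n(R)$ dies. Such a class comes from $K_0(R')$, with $R'=R\otimes L_j$. There are natural injections
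\[
K_0(R')\to K_0(R'^+)\to K_1(R'^+[t,t^{-1}]).
\]
They remain injective when iterated cones are applied to the three rings, because cones commute with tensor products and preserve split exact sequences. Now apply Proposition \ref{prop:dies}.
\end{proof}

\section{Equivariant $KK$-theory and stable algebras}\label{sec:stable}

Let $KK^\cG$ be Le Gall's category of separable $\cG$-$C^*$-algebras \cite{lg}. We use its universal property (see \cite[\S1]{bp}, and \cite{tho} for groups): a functor from separable $\cG$-$C^*$-algebras to an additive category factors through $KK^\cG$ if it is split exact, homotopy invariant and Morita invariant. The last condition means that it inverts the corner inclusion $\fA\to\cK(\fA\oplus\cE)$ for every countably generated equivariant Hilbert $\fA$-module $\cE$.

\begin{prop}\label{prop:stable}
The ring $R_\fA=(\fA\sotimes\cK)\rtimes\cG$ is $K$-excisive, and $K_*(R_\fA)=KH_*(R_\fA)$. Both sides of \eqref{comp} are functors on $KK^\cG$, and \eqref{comp} is a natural transformation between them.
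\end{prop}

\begin{proof}
The argument is modelled on \cite[\S3]{ct}. The ring $R_\fA$ is spanned by sections supported in bisections. Given finitely many such sections $f_i$, put $x=(\sum f_i^*f_i)^{1/8}$. Then $f_i=f_i'x^2$, where $f'_i$ has the same support as $f_i$. The elements $x$ and $x^2$ have the same left annihilator. Thus $R_\fA$, and likewise $R_\fA[t_1,\dots,t_m]$, has the triple factorization property. So it is $K$-excisive, by \cite[Theorem C]{sw}.

The functor $\fA\mapsto R_\fA$ is exact. Hence $\fB\mapsto K_n(R_{\fA\sotimes\fB}[t_1,\dots,t_m])$ is a split exact and stable functor of the $C^*$-algebra $\fB$. By Higson's theorem \cite[Theorem 3.2.2]{hig} it is homotopy invariant. As in \cite[Theorem 3.4]{ros}, the homotopy $t_i\mapsto\theta t_i$, $\theta\in[0,1]$, now shows that $R_\fA$ is $K$-regular. So $K=KH$ for this ring.

It remains to check Morita invariance. By Kasparov's stabilization theorem there is a nonequivariant isomorphism $(\fA\oplus\cE)^\infty\cong\fA^\infty$ which fixes the first copy of $\fA$. The two actions differ by a unitary cocycle $w$. The rule $f(g)\mapsto f(g)w_g$ preserves supports, so it identifies the algebraic crossed products of the two algebras of compact operators, compatibly with the corner. Morita invariance thus follows from stability. Finally, apply the universal property to \eqref{comp}, regarded as a functor with values in the category of homomorphisms of graded abelian groups.
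\end{proof}

In particular $KH_*(\fB\sotimes\cK)=K_*^\tp(\fB)$. Since $K^\tp$ commutes with $c_0$-direct sums, it follows that for stable $C^*$-algebras $\fB_j$,
\begin{equation}\label{acyclic}
\Bigl(\bigoplus\nolimits_j^{c_0}\fB_j\Bigr)\Big/\Bigl(\bigoplus\nolimits^{\mathrm{alg}}_j\fB_j\Bigr)\quad\text{is acyclic.}
\end{equation}

\section{Proper actions}\label{sec:proper}

This section is devoted to the next theorem, which does not involve the Haagerup property.

\begin{thm}\label{thm:proper}
Let $\cG$ be an \'etale groupoid with locally bounded torsion. Let $Z$ be a proper $\cG$-space such that $Z/\cG$ has finite covering dimension. Then \eqref{comp} is an isomorphism for every $\cG\ltimes Z$-$C^*$-algebra $\fA$.
\end{thm}

We first fix notation and prove two lemmas. Put $\cH=\cG\ltimes Z$, and let $\pi:\cH\to\cG$ and $p:Z\to Z/\cG$ be the projections. By a \emph{section} we mean a continuous section over $\cH$ of the pullback of $\fA\sotimes\cK$. The ring $R=R_\fA$ consists of the sections which vanish at infinity and are supported in $\pi^{-1}(S)$ for some compact $S\subset\cG$. For fixed $S$, the supremum norm and the $C^*$-norm are equivalent on such sections, because finitely many bisections cover $S$. Let $R_c\subset R$ be the ideal of compactly supported sections.

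For a relatively compact open set $U\subset Z$, let $\fB(U)$ be the algebra of sections which vanish outside the restriction $\cH|_U$. By properness $\cH|_U$ is relatively compact. So $\fB(U)$ is a stable $C^*$-algebra, and $R_c$ is the filtered union of these algebras.

Choose compact symmetric sets $S_n\subset\cG$, $n\geq1$, with union $\cG$, each contained in the interior of the next. Let $\cU=(U_j)_{j\geq1}$ be a sequence of relatively compact open subsets of $Z$. Consider the ring of sequences $(b_j)\in\prod\fB(U_j)$ which tend to zero and whose terms are all supported in a single $\pi^{-1}(S_n)$. Let $N(\cU)$ be its quotient by the ideal of finitely supported sequences.

\begin{lem}\label{lem:family}
The ring $N(\cU)$ is acyclic.
\end{lem}

\begin{proof}
\emph{Step 1: slices.} Fix $j$ and an orbit $o$ which meets $\overline U_j$. The set $Y_o=o\cap\overline U_j$ and the groupoid $\cH|_{Y_o}$ are finite. Near a point, a proper \'etale groupoid is the action groupoid of the finite stabilizer. Transporting such a chart along bisections, we find disjoint open neighbourhoods $O_y$ of the points $y\in Y_o$, and open bisections $O_\alpha\ni\alpha$ for $\alpha\in\cH|_{Y_o}$, such that
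\[
\cH|_{\bigcup O_y}=\coprod\nolimits_\alpha O_\alpha,\qquad O_\alpha O_\beta=O_{\alpha\beta}\ \text{ for composable }\alpha,\beta .
\]
After shrinking the chart, we may assume that
\begin{equation}\label{small}
\begin{aligned}
\pi(\alpha)\notin S_n,\ n\le j\ &\Longrightarrow\ \pi(O_\alpha)\cap S_n=\emptyset,\\
\pi(\alpha)\in S_n\ &\Longrightarrow\ \pi(O_\alpha)\subset S_{n+1}.
\end{aligned}
\end{equation}
The complement $W_o$ of $p(\overline U_j\setminus\bigcup O_y)$ is an open neighbourhood of $o$ in $Z/\cG$, and $U_j\cap p^{-1}(W_o)\subset\bigcup O_y$.

\emph{Step 2: reduction to disjoint slices.} Let $m=\dim Z/\cG$. By Ostrand's theorem \cite{ost}, the compact set $p(\overline U_j)$ is covered by $m+1$ finite families $\mathcal W_j^0,\dots,\mathcal W_j^m$. Each family consists of disjoint open sets, and each of these sets is contained in some $W_o$. For a sequence $\mathbf W=(W_j)$ of open subsets of $Z/\cG$, put
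\[
N[\mathbf W]=N\bigl((U_j\cap p^{-1}W_j)_j\bigr).
\]
This is an ideal of $N(\cU)$. The assignment $\mathbf W\mapsto N[\mathbf W]$ takes intersections to intersections. It takes unions to sums, as one sees by multiplying with partitions of unity on the orbit space. By excision and induction on the number of families, it suffices to show that $N=N[\mathbf W]$ is acyclic when, for a fixed $i$, we have $W_j\subset\bigcup\mathcal W_j^i$ for all $j$.

\emph{Step 3: control.} For each $j$ and each $W\in\mathcal W^i_j$, choose $o$ with $W\subset W_o$ and take a copy $Y_{j,W}$ of $Y_o$. Let $Y$ be the disjoint union of these copies. Give $Y$ the largest metric for which the ends of any arrow $\alpha\in\cH|_{Y_{j,W}}$ with $\pi(\alpha)\in S_n$ are at distance at most $n$. Different copies are at infinite distance. Each $S_n$ is covered by finitely many bisections, so $Y$ has bounded geometry.

The algebra $\fB(U_j\cap p^{-1}W_j)$ is a direct sum indexed by $W\in\mathcal W_j^i$. Let $f\in\cB$ act on the summand indexed by $W$ as the function which has the value $f(y)$ on $O_y$, for $y\in Y_{j,W}$. By \eqref{small}, the class of a sequence supported in $\pi^{-1}(S_n)$ has propagation $\le n$. So $N$ is a $Y$-ring. By Theorem \ref{thm:vanish}, it remains to show that $N_E$ is acyclic for each bounded $E$.

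\emph{Step 4: blocks.} Suppose the blocks of $E$ have at most $b$ points. Let $\cL_n$ be the subgroupoid of $\coprod\cH|_{Y_{j,W}}$ generated by the arrows $\alpha$ which have both ends in one block and satisfy $\pi(\alpha)\in S_n$. Each isotropy group of $\cL_n$ is finite, is mapped injectively by $\pi$, and is generated by products of at most $2b$ of these arrows. Since $\cG$ has locally bounded torsion, these groups have bounded order. So the connected components of $\cL_n$ have boundedly many arrows. Hence each arrow of $\cL_n$ is a product of boundedly many generators, and $\pi(\cL_n)\subset S_{n'}$ for some $n'$.

Let $\fB_{n,j}\subset\fB(U_j\cap p^{-1}W_j)$ consist of the sections which, on each summand, vanish outside the corresponding sets $O_\alpha$ with $\alpha\in\cL_n$. It is a stable $C^*$-algebra. By \eqref{small}, its elements are supported in $\pi^{-1}(S_{n'+1})$, whatever $j$ is. Conversely, again by \eqref{small}, each element of $N_E$ is represented by a sequence with $b_j\in\fB_{n,j}$, for some $n$. Thus
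\[
N_E=\bigcup_n\ \Bigl(\bigoplus\nolimits_j^{c_0}\fB_{n,j}\Bigr)\Big/\Bigl(\bigoplus\nolimits_j^{\mathrm{alg}}\fB_{n,j}\Bigr).
\]
The union is increasing, so $N_E$ is acyclic by \eqref{acyclic}.
\end{proof}

\begin{lem}\label{lem:corona}
The ring $R/R_c$ is acyclic.
\end{lem}

\begin{proof}
Exhaust $Z$ by relatively compact open sets $Z_n$ with $\overline Z_n\cup S_n\overline Z_n\subset Z_{n+1}$. Choose continuous functions $h_n:Z\to[0,1]$ equal to $0$ on $\overline Z_n$ and to $1$ outside $Z_{n+1}$. Then $h=\sum h_n$ is a proper continuous function. For each $n$, we have $|h(gz)-h(z)|\le2$ for all $(g,z)\in\pi^{-1}(S_n)$ outside a compact set.

For $T\subset[0,\infty)$ and $\rho>0$, let $T^\rho$ be the open $\rho$-neighbourhood of $T$. Let $J(T,\rho)\subset R/R_c$ be the image of the subring of sections vanishing outside $\cH|_{h^{-1}(T^\rho)}$. By the estimate above, $J(T)=\bigcup_\rho J(T,\rho)$ is an ideal. Let $T_0$ and $T_1$ be the unions of the intervals $[j^2,(j+1)^2]$ over even and over odd $j\geq0$, respectively. A partition of unity gives $J(T_0)+J(T_1)=R/R_c$. The equality $T_0^\rho\cap T_1^\rho=(T_0\cap T_1)^\rho$ gives $J(T_0)\cap J(T_1)=J(T_0\cap T_1)$.

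Let $T$ be any of the three sets $T_0$, $T_1$, $T_0\cap T_1$. The components of $T^\rho$ are bounded intervals, separated by gaps whose lengths tend to infinity. So $J(T,\rho)\cong N(\cU)$, where $\cU$ is the sequence of their preimages under $h$. By Lemma \ref{lem:family}, the three ideals $J(T)$ are acyclic. Excision completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
The algebras $\fB(U)$ are stable, and their union $R_c$ is dense in $C_\red^*(\cG,\fA)\sotimes\cK$. By Proposition \ref{prop:stable} and Lemma \ref{lem:corona},
\[
K_*(R)=KH_*(R)\cong KH_*(R_c)=\operatorname*{colim}_UK^\tp_*(\fB(U))=K_*^\tp(C^*_\red(\cG,\fA)).
\]
All identifications are induced by inclusions, so the composite is \eqref{comp}.
\end{proof}

\section{Main results}\label{sec:main}

We need the following theorem of Tu \cite[Th\'eor\`eme 9.3]{tu}. If $\cG$ has the Haagerup property, then $C_0(\cG^{(0)})$ is a retract in $KK^\cG$ of a proper $\cG$-$C^*$-algebra $\mathcal A$, and the Baum--Connes map $K_*^\tp(\cG;\fA)\to K_*^\tp(C^*_\red(\cG,\fA))$ is bijective for every separable $\fA$.

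\begin{thm}\label{thm:main}
If $\cG$ is an increasing union of tame open subgroupoids, then \eqref{comp} is an isomorphism for every separable $\cG$-$C^*$-algebra $\fA$.
\end{thm}

\begin{proof}
Both sides of \eqref{comp} commute with increasing unions of open subgroupoids, so we may assume that $\cG$ is tame. By Tu's theorem, $\fA$ is a retract in $KK^\cG$ of the tensor product $\mathfrak P$ of $\fA$ and $\mathcal A$ over $\cG^{(0)}$. The algebra $\mathfrak P$ is proper, so it is a $\cG\ltimes\underline E\cG$-algebra. By Theorem \ref{thm:proper}, the comparison map for $\mathfrak P$ is bijective. By Proposition \ref{prop:stable}, the comparison map for $\fA$ is a retract of it.
\end{proof}

\begin{cor}\label{cor:main}
If $\cG$ is tame and $\fA$ is separable, then the Baum--Connes map lifts uniquely along \eqref{comp} to an isomorphism
\[
K_*^\tp(\cG;\fA)\to K_*((\fA\sotimes\cK)\rtimes\cG).
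\]
\end{cor}
\begin{proof}
Both \eqref{comp} and the Baum--Connes map are bijective.
\end{proof}

\begin{thm}\label{thm:graded}
Let $c:\cG\to G$ be as in Theorem \ref{thm:intro}. Then \eqref{comp} is an isomorphism for every separable $\cG$-$C^*$-algebra $\fA$.
\end{thm}

\begin{proof}
For a subgroup $H\subset G$, let $\Lambda_H\subset\fB_H$ be the algebraic and the reduced crossed products of $\cG_H$ with the pullback of $\fA\sotimes\cK$. The group $G$ acts on $\cG_1$ by right translation, and hence on $\Lambda=\Lambda_1$ and $\fB=\fB_1$. A section of $G\to G/H$ identifies $\cG_1\rtimes H$ with the product of $\cG_H$ and the pair groupoid on $H$. Thus the inclusion $\Lambda\rtimes H\subset C^*_\red(H,\fB)$ becomes
\begin{equation}\label{duality}
M_H(\Lambda_H)\subset\cK(\ell^2H)\sotimes\fB_H,
\end{equation}
where $M_H$ denotes finitely supported matrices. By Theorem \ref{thm:main}, $\Lambda\rtimes F\to\fB\rtimes F$ is therefore a $K$-isomorphism for each finite $F$. So the map
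\[
H_*^G(\underline EG,K(\Lambda))\to H_*^G(\underline EG,K(\fB))
\]
is bijective.

Let $\Lambda'$ be defined like $\Lambda$, with $\fA\sotimes\cK$ in place of $\fA$. The corner embedding factors equivariantly as $\Lambda\to\Lambda\otimes\cK\to\Lambda'$. By stability it induces isomorphisms on $K_*(-\rtimes H)$ for all $H$. The ring $\Lambda$ is $K$-excisive, so the theorem of \cite{ct} says that \eqref{assem} is bijective for $R=\Lambda\otimes\cK$. The assembly map for $R=\Lambda$ is a retract of this one, and is bijective as well.

Since $\fB$ is separable and is the stabilization of a $G$-$C^*$-algebra, \cite{ct} also gives
\[
H_*^G(\underline EG,K(\fB))\cong K_*(\fB\rtimes G)\cong K^\tp_*(C^*_\red(G,\fB)).
\]
It follows that $K_*(\Lambda\rtimes G)\to K^\tp_*(C^*_\red(G,\fB))$ is bijective. By \eqref{duality} with $H=G$, this map is \eqref{comp}.
\end{proof}

\end{document}
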